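\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\vec\sigma}
\def\E{{\cal E}}
\def\N{{\cal N}}

\begin{document}

\title{Aging of vector spins on networks: validity and failure of the spectral dimension law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero temperature phase ordering of the $O(\N)$ model on networks for $\N\to\infty$. On an inhomogeneous structure this limit has one self-consistent multiplier per site, whereas the law $a_\chi=(d_s-2)/2$ for the aging response was obtained with a single multiplier for the whole network. We treat the site-dependent problem without approximations. When diffusion obeys uniform two-sided bounds, as on Sierpinski gaskets and carpets, on the T-fractal and on their products, we prove that $\chi_{ag}$ is of order $t^{1-d_s/2}$ for $d_s<4$, $t^{-1}\ln t$ for $d_s=4$ and $t^{-1}$ for $d_s>4$. Without uniformity the law is false. For every $1<d_s\le4$ we construct a subgraph of $\mathbb Z^{12}$ with spectral dimension $d_s$ whose response is larger by a power of $t$. Some of these networks have $d_s>2$ and a diverging response, so that $d_s$ determines neither the value nor the sign of $a_\chi$.
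\end{abstract}

\maketitle

Gels, polymers, diluted magnets and many other substrates on which order develops lack translation invariance and are best described as networks. The relevant ones have bounded coordination number and a volume growing at most polynomially with the chemical radius, and are known as physical graphs~\cite{review}. A basic problem is to find which of their features take over the role of the Euclidean dimension.

For continuous symmetries at equilibrium, the usual answer is the spectral dimension. Let the couplings $A_{ij}=A_{ji}$ lie between two positive constants on the links and vanish otherwise. Let $z_i=\sum_jA_{ij}$, let $\Lambda_{ij}=z_i\delta_{ij}-A_{ij}$ be the Laplacian, and let $p_t(i,j)$ be the entries of $P_t=e^{-t\Lambda}$. The graph has spectral dimension $d_s$ if the fraction of eigenvalues of $\Lambda$ below a small $\lambda$ is of order $\lambda^{d_s/2}$. Then $p(t)=\overline{p_t(i,i)}$ is of order $t^{-d_s/2}$, the bar denoting the average over sites. The lower critical dimension of $O(\N)$ models is identified with $d_s=2$~\cite{fss}. Their large-$\N$ limit is much harder than on lattices, because each site needs its own Lagrange multiplier~\cite{bcd,titov}.

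Away from equilibrium, the standard test is a quench from a disordered state~\cite{bray}. The integrated autoresponse $\chi(t,s)=\int_s^tR(t,u)\,du$ is the sum of a stationary part $\chi_{st}(t-s)$ and an aging part, which is expected to scale as $\chi_{ag}=s^{-a_\chi}f(t/s)$, with $f(x)\sim x^{-a_\chi}$ at large $x$. Burioni, Cassi, Corberi and Vezzani~\cite{bccv}, building on Refs.~\cite{marconi,clz}, obtained at large $\N$
\be
a_\chi=\min\{(d_s-2)/2,\;1\}
\label{law}
\ee
on generic physical graphs. They also argued that $a_\chi>0$ on any network above the lower critical dimension, down to $T=0$. Simulations at $T=0$ with $\N=3,4$ on self-similar graphs agree with Eq.~(\ref{law})~\cite{bcv}. However, the derivation of Eq.~(\ref{law}) constrains only the site average of the squared spin length. This makes the equations diagonal in the eigenbasis of $\Lambda$, but it is the large-$\N$ limit only when the multipliers of all sites coincide. Aging with site-dependent multipliers was solved for periodic couplings by Montanari and Ricci-Tersenghi~\cite{mrt}. We know of no corresponding result on fractals or general networks.

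Here we address this problem at $T=0$. This is the temperature of Ref.~\cite{bcv}, and the only one at which ordering continues indefinitely when $d_s\le2$. The $\N$-component unit spins start independent and uniformly distributed. In the absence of fields they obey
\be
\partial_t\s_i=-(\Lambda\s)_i+\mu_i\s_i,\quad \mu_i=\sum_jA_{ij}(1-G_{ij}),
\label{flow}
\ee
where $G_{ij}=\s_i\cdot\s_j$. A field adds its tangential part to the right-hand side, and $R$ is the site averaged autoresponse per component. The excess energy per site is $e(t)/2$, with $e=\overline{\mu_i}$. Averages are limits over van Hove sets, whose boundary has vanishing relative size, taken along a subsequence if necessary. We set $\alpha=d_s/2$, denote by $c,C$ positive constants which may change from line to line, and write $X\asymp Y$ for $cY\le X\le CY$.

We call a network \emph{uniform} if there are a metric $r_{ij}$ and a length $L(t)=t^{1/d_w}$ such that, for $t\ge1$ and all $n,K>0$,
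\begin{align}
p_t(i,j)&\le C_nt^{-\alpha}[1+r_{ij}/L(t)]^{-n},\label{upper}\\
p_t(i,j)&\ge c_Kt^{-\alpha}\quad\text{if } r_{ij}\le KL(t).\label{lower}
\end{align}
These are consequences of the two-sided sub-Gaussian heat kernel estimates. Such estimates hold on $\mathbb Z^d$~\cite{delmotte}, on Sierpinski gaskets and carpets~\cite{jones}, and on trees of uniform power-law growth such as the T-fractal~\cite{bck}. They survive arbitrary bounded changes of the couplings~\cite{stab}, and they occur for every $d_s\ge1$~\cite{barlow}. Equations~(\ref{upper},\ref{lower}) also pass to Cartesian products, since $p_t$ factorizes: one takes the largest $d_w$ and the maximum of the correspondingly rescaled metrics $r^{d_w'/d_w}$. All the graphs simulated in Ref.~\cite{bcv} are thus covered.

For $\N\to\infty$ we prove the following.

i) On every physical graph, $e(t)\le Ct^{-1}\ln t$ for $t\ge2$, $\chi_{st}(\theta)=\int_0^\theta p(v)\,dv$ and $\chi_{ag}\ge0$.

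ii) On every uniform network, for $t\ge1$, one has $e(t)\asymp1/t$ and
\begin{align}
G_{ij}(t)&\ge c_K\quad\text{if } r_{ij}\le KL(t),\label{Glow}\\
G_{ij}(t)&\le C_n[1+r_{ij}/L(t)]^{-n}.\label{Gup}
\end{align}
Moreover, for all $1\le s\le t/2$,
\be
\chi_{ag}(t,s)\asymp
\begin{cases}
t^{1-d_s/2}, & d_s<4,\\
t^{-1}\ln t, & d_s=4,\\
t^{-1}, & d_s>4.
\end{cases}
\label{main}
\ee

iii) For every $1<d_s\le4$ there are $\gamma>0$ and a connected subgraph of $\mathbb Z^{12}$, with unit couplings and spectral dimension $d_s$, on which
\be
\chi_{ag}(t,s)\ge c\,t^{1-(1-\gamma)d_s/2}
\label{counter}
\ee
for all large $t$ and all $s\le t/2$. For $d_s\ge4/3$ one can take $\gamma=1/53$.

Statement ii) establishes Eq.~(\ref{law}) and the growth law $L(t)$ for the locally constrained model. Statement iii) disproves Eq.~(\ref{law}) as a law for general physical graphs. For $2<d_s<53/26$ it gives a diverging response above the lower critical dimension.

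We begin by taking the limit. Let $U(t,s)$ be the propagator of the scalar equation
\be
\partial_t\phi=-\Lambda\phi+\mu(t)\phi .
\label{scalar}
\ee
On a graph of $N$ sites the spins remain in the span of their initial values. An impulsive field orthogonal to this span does not change $\mu$ to first order, and its effect propagates with $U$. This accounts for all but $N$ of the $\N$ directions. Also, $G$ obeys a closed equation, and $G_{ij}(0)\to\delta_{ij}$ as $\N\to\infty$. The limit is therefore the solution of Eq.~(\ref{flow}) with \emph{orthonormal} initial spins, a starting point also used for mean-field models in Ref.~\cite{glpr}. Labelling the components by sites,
\be
\sigma_i^y(t)=U_{iy}(t,0),\qquad R(t,s)=\overline{U_{ii}(t,s)}.
\ee
Equation~(\ref{flow}) and its linearization couple only neighbours, with Lipschitz constants independent of $\N$. Hence, at fixed times, this limit commutes with the thermodynamic one.

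The key property is positivity. The off-diagonal entries of $-\Lambda$ are nonnegative, so $U\ge0$. All spin components are then nonnegative, $0\le G_{ij}\le1$ and $0\le\mu_i\le z_i$. Entrywise,
\be
P_{t-s}\le U(t,s)\le e^{(t-s)A}.
\label{order}
\ee
Expanding the exponential, the sum of $U_{ij}(t,s)$ over the sites $j$ at chemical distance at least $r$ from $i$ is at most $e^{C(t-s)-r}$. Because of this light cone, site averaged traces are cyclic. The function $m_i(t)=\sum_y\sigma_i^y(t)$ solves Eq.~(\ref{scalar}). By the light cone, the Cauchy--Schwarz inequality and polynomial volume growth,
\be
1\le m_i(t)\le C(1+t)^C.
\label{mbound}
\ee

We also need the ground state representation (see, e.g., Ref.~\cite{frank}). For $f$ of finite support, let $\E(f)=\sum_{\rm links}A_{ij}|f_i-f_j|^2$ and $Q(f)=\E(f)-\sum_i\mu_if_i^2$. For a positive solution $\phi$ of Eq.~(\ref{scalar}), grouping terms by links gives
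\begin{align}
\frac{d}{dt}\sum_if_i^2\ln\phi_i&=-Q(f)+D(f,\phi),\label{picone}\\
D(f,\phi)&=\sum_{\rm links}A_{ij}\phi_i\phi_j\Big(\frac{f_i}{\phi_i}-\frac{f_j}{\phi_j}\Big)^2\ge0.\nonumber
\end{align}

Statement i) now follows. Take $\phi=m$, and let $f$ be the indicator of a van Hove set. Equations~(\ref{mbound},\ref{picone}) give $\int_0^te\le C\ln t$. Since $\dot e=-2\,\overline{|\partial_t\s_i|^2}\le0$, the bound on $e(t)$ results. Duhamel's formula and cyclicity give
\be
R(t,s)-p(t-s)=\int_s^t\!du\;\overline{\mu_i(u)\,[U(u,s)P_{t-u}]_{ii}}.
\label{diff}
\ee
This is nonnegative, and it vanishes for $s\to\infty$ at fixed $t-s$. Thus $p$ is the stationary response, and $\chi_{ag}(t,s)=\int_s^t[R(t,u)-p(t-u)]\,du\ge0$.

We come to statement ii), which takes five steps. Constants are uniform in the sites. Let $B(i,r)$ be the balls of the metric. Equations~(\ref{upper},\ref{lower}) imply $|B(i,r)|\asymp r^{\alpha d_w}$ for $r\ge1$, and the weight of $p_t(i,\cdot)$ outside $B(i,KL(t))$ is at most $C_nK^{-n}$. For $v\le\theta$, $\theta\ge1$ and $r_{ij}\ge L(\theta)$ they also give
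\be
p_v(i,j)\le C_n\theta^{-\alpha}[r_{ij}/L(\theta)]^{-n},
\label{short}
\ee
where for $v<1$ we use $p_v\le Cp_1$. Define the local energy $W_i(r,t)=\sum_{y\in B(i,r)}\mu_y(t)$, and let the block spin $\vec M_i(\theta,t)$ be the mean of $\s(t)$ over $B(i,L(\theta))$.

(a) \emph{Low energy implies alignment.} There is $K_1$ such that, for $\theta\ge1$,
\be
1-|\vec M_i(\theta,t)|^2\le C\theta^{1-\alpha}\,W_i(K_1L(\theta),t).
\label{poinc}
\ee
The argument is standard~\cite{ks}. Let $p'$ be the heat kernel of the subgraph induced on $B'=B(i,K_1L(\theta))$. The spectral theorem gives
\[
\sum_{x,y}p'_\theta(x,y)|\s_x-\s_y|^2\le2\theta\,W_i(K_1L(\theta),t).
\]
Keeping only the walks that never leave $B'$, we have $p'_\theta(x,y)\ge p_\theta(x,y)-\sup p_v(y',y)$, with the supremum over $v\le\theta$ and $y'\notin B'$. By Eqs.~(\ref{lower},\ref{short}), this exceeds $c\theta^{-\alpha}$ for $x,y\in B(i,L(\theta))$ when $K_1$ is large. Equation~(\ref{poinc}) follows.

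(b) \emph{Blocks of size $L(t)$ stay magnetized.} In Duhamel's formula
\be
\s(t)=P_{t-s}\s(s)+\int_s^tP_{t-u}\,\mu(u)\s(u)\,du
\label{duh}
\ee
all terms have nonnegative components. For $t\ge4$, the first term and Eq.~(\ref{lower}) give, componentwise,
\be
\s_y(u)\ge c_K\vec M_i(t,t)
\label{spread}
\ee
for $y\in B(i,KL(t))$ and $5t/4\le u\le4t$. Inserting this into the second term at time $2t$, we obtain
\begin{align*}
|\vec M_i(2t,2t)|&\ge c_1{\cal W}\,|\vec M_i(t,t)|,\\
{\cal W}&=t^{-\alpha}\int_{5t/4}^{7t/4}W_i(2L(t),u)\,du.
\end{align*}
If ${\cal W}\ge1/c_1$, the length of the block spin does not decrease.

Otherwise $W_i(2L(t),u)\le Ct^{\alpha-1}$ at some $u\in[5t/4,7t/4]$. Put $\theta=\delta t$, with $\delta$ so small that $K_1L(\theta)\le L(t)$. Averaging over $x\in B(i,L(t))$, we find a site with $W_x(K_1L(\theta),u)\le C\theta^\alpha/t$. By Eq.~(\ref{poinc}), $1-|\vec M_x(\theta,u)|^2\le C\delta$, and we fix $\delta$ so that $|\vec M_x(\theta,u)|\ge1/2$. The first term of Eq.~(\ref{duh}), between $u$ and $2t$, then gives $|\vec M_i(2t,2t)|\ge c\delta^\alpha$.

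In both cases $|\vec M_i(2t,2t)|\ge\min\{|\vec M_i(t,t)|,c_2\}$, for all $t$ beyond some constant. At bounded times $|\vec M_i|\ge c$, because $G\ge0$. By induction,
\be
|\vec M_i(t,t)|\ge c\qquad(t\ge1).
\label{block}
\ee
Together with Eq.~(\ref{spread}), this proves Eq.~(\ref{Glow}). At bounded times one uses $G_{ij}(t)\ge p_{2t}(i,j)$ instead.

(c) \emph{The multipliers are a weak perturbation over a small fraction of the age.} We claim that for every $\varepsilon>0$ there is $\delta>0$ such that, for all large $t$,
\be
\int_0^{\delta t}[P_v\,\mu(t-v)]_i\,dv\le\varepsilon .
\label{kato}
\ee
The idea comes from the regularity theory of harmonic maps into a hemisphere~\cite{hkw}: a spin component bounded away from zero controls the energy on all smaller scales.

Let $\vec n$ be the direction of $\vec M_i(t/4,t/4)$. By Eqs.~(\ref{spread},\ref{block}), $\vec n\cdot\s\ge c_K$ on $B(i,KL(t))$ during $[t/2,t]$. Project Eq.~(\ref{duh}) on $\vec n$, with $s=t/2$, and use $\vec n\cdot\s_i(t)\le1$. This yields
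\be
\sum_\theta\theta^{-\alpha}\int_\theta^{2\theta}W_i(KL(\theta),t-v)\,dv\le C_K
\label{scales}
\ee
for any set of values $\theta\in[1,t/4]$ with disjoint intervals $(\theta,2\theta)$. A single term, with $t$ replaced by $t+\theta$, gives
\be
\int_{t-\theta}^tW_i(L(\theta),u)\,du\le C\theta^\alpha\qquad(1\le\theta\le t/3).
\label{local}
\ee

Fix a large $K$, and then a large integer $n_0$. By Eq.~(\ref{scales}), one of the values $\theta=t/4,\dots,t/2^{n_0+1}$ admits a $v\in[\theta,2\theta]$ with $W_i(K_1KL(\theta),t-v)\le C_K\theta^{\alpha-1}/n_0$. By Eq.~(\ref{poinc}), the mean spin of $B(i,KL(\theta))$ at time $t-v$ has length at least $1-C_K/n_0$. Call its direction $\vec n'$, and set $\psi=1-\vec n'\cdot\s\in[0,1]$. For $y\in B(i,KL(\theta)/2)$ and $t-\theta/2\le u\le t$, Eq.~(\ref{duh}) gives
\begin{multline*}
\psi_y(u)+\int_{t-v}^u\big[P_{u-u'}\,\mu(u')(1-\psi(u'))\big]_y\,du'\\
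=[P_{u-t+v}\,\psi(t-v)]_y\le C/K+C_K/n_0\equiv\eta .
\end{multline*}
For $\eta\le1/2$ it follows that $1-\psi\ge1/2$ on this ball during this interval. Taking $y=i$ and $u=t$, the ball contributes at most $2\eta$ to $\int_0^{\theta/2}[P_{v'}\mu(t-v')]_i\,dv'$. Its exterior contributes at most $C/K$, as one sees by covering it with balls of radius $L(\theta)$ and using Eqs.~(\ref{short},\ref{local}). This proves Eq.~(\ref{kato}) with $\delta=2^{-n_0-2}$.

We now apply Khas'minskii's argument~\cite{khas}. Replace $\mu$ by $q'\mu$ in Eq.~(\ref{scalar}), and choose $\varepsilon=1/(2q')$. Over an interval $[s,(1+\delta)s]$, the term of order $n$ in the Dyson series for the row sums of the propagator is at most $2^{-n}$. Finitely many such intervals cover $[s,4s]$, and bounded times are harmless because $\mu$ is bounded. H\"older's inequality in the Feynman--Kac formula, with $1/q+1/q'=1$, then gives
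\be
[U(t,s)f]_i\le C_q\,[P_{t-s}f^q]_i^{1/q}
\label{holder}
\ee
for all $q>1$, $f\ge0$ and $s\le t\le\max\{4s,4\}$.

(d) \emph{Correlations decay beyond $L(t)$.} Let $F(t,r)$ be the supremum over $i$ of the norm of the components $\sigma_i^y(t)$ with $r_{iy}>r$, so that $F(0,r)=0$. Write $\s(t)=U(t,s)\s(s)$, with $s=t/2$ if $t\ge2$ and $s=0$ if $1\le t<2$. For $r'\ge L(t)$, Eq.~(\ref{holder}) gives
\[
F(t,r+r')\le C_0F(s,r)+C_n[r'/L(t)]^{-n}.
\]
Iterate down to time zero, choosing $r'=KL(t)2^{-l/(2d_w)}$ after $l$ halvings of the time. The radii add up to at most $CKL(t)$. For large $n$ the errors add up to
\[
C_n\sum_lC_0^l\,[K2^{l/(2d_w)}]^{-n}\le C_n'K^{-n}.
\]
Since $G_{ij}\le2F(t,r)$ when $r_{ij}>2r$, Eq.~(\ref{Gup}) follows.

By Eq.~(\ref{Gup}), a block of radius $KL(t)$ with $K$ large has $|\vec M|^2\le1/2$. Equation~(\ref{poinc}), averaged over $i$, then gives $e(t)\ge c/t$. Conversely, Eq.~(\ref{local}) with $\theta=t/3$ and the monotonicity of $e$ give $e(t)\le C/t$.

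(e) \emph{The response.} First let $1\le s\le t\le2s$ and $\theta=t-s$. The bracket in Eq.~(\ref{diff}) is at least $p_\theta(i,i)\ge c(1+\theta)^{-\alpha}$. By Eq.~(\ref{holder}) with $f=p_{t-u}(\cdot,i)$, it is at most
\begin{multline*}
C\big[(1+t-u)^{-\alpha(q-1)}p_\theta(i,i)\big]^{1/q}\\
\le C(1+\theta)^{-\alpha}\Big(\frac{1+\theta}{1+t-u}\Big)^{1/2},
\end{multline*}
provided $\alpha(1-1/q)\le1/2$. Integrating over $u$, with $e(u)\asymp1/t$, we find
\be
R(t,s)-p(\theta)\asymp\theta\,(1+\theta)^{-\alpha}/t .
\label{near}
\ee

For widely separated times we need the bound
\be
\omega(t,s)\equiv\sup_i\sum_jU_{ij}(t,s)^2\le Cs^{-\alpha},
\label{rows}
\ee
valid for $s\ge1$ and $t\ge4s/3$. For $t\le4s$ it is the dual form of Eq.~(\ref{holder}) with $q=2$. For $t>4s$, take a maximal $L(s)$-separated set of sites, and partition the network into its Voronoi cells $Z$. Put $Y_Z=\sum_{j\in Z}U_{ij}(t,2s)$. The constraint $|\s_i(t)|=1$, positivity and Eq.~(\ref{Glow}) give
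\[
1=\sum_{j,l}U_{ij}(t,2s)\,G_{jl}(2s)\,U_{il}(t,2s)\ge c\sum_ZY_Z^2 .
\]
Hence, for $f\ge0$,
\begin{align*}
[U(t,s)f]_i&\le C\sum_ZY_Z\max_{j\in Z}[P_sf^2]_j^{1/2}\\
&\le C\Big(\sum_Z\max_{j\in Z}[P_sf^2]_j\Big)^{1/2}\le Cs^{-\alpha/2}\|f\|_2 .
\end{align*}
The last step uses $\sum_Z\max_{j\in Z}p_s(j,l)\le Cs^{-\alpha}$, which follows from Eq.~(\ref{upper}). This proves Eq.~(\ref{rows}). The Cauchy--Schwarz inequality for the trace now gives, for $t\ge2s$,
\be
R(t,s)\le[\omega(t,2t/3)\,\omega(2t/3,s)]^{1/2}\le C(ts)^{-\alpha/2}.
\label{far}
\ee
By Eq.~(\ref{near}), the times $u\in[t/2,t]$ contribute to $\chi_{ag}(t,s)$ an amount of order $t^{-1}\int_0^{t/2}\theta(1+\theta)^{-\alpha}d\theta$, which is the right-hand side of Eq.~(\ref{main}). By Eq.~(\ref{far}), earlier times contribute between $0$ and $Ct^{-\alpha/2}\int_1^tu^{-\alpha/2}du$, which is never of larger order. This completes the proof of ii).

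Finally, consider statement iii). The mechanism is the following. A compact cluster, which we call a hub, is joined by long arms to $k$ much larger clusters, which we call reservoirs. A random walker escapes through any arm, at a total rate $1/\tau$ proportional to $k$. The reservoirs, however, order in mutually orthogonal directions, so their torques on the hub add up to only $\sqrt k$ times a single torque. The hub keeps its memory for a time $\sqrt k\,\tau$, which is not the relaxation time of its Laplacian mode. We now construct the network and prove this.

Given $1/2<\alpha\le2$, fix an integer $x\ge3$ with
\be
\alpha(20x-8)>10x+2 .
\label{xcond}
\ee
For $\alpha\ge2/3$ we can take $x=3$. For each sufficiently large power of two $w$, set
\begin{gather*}
k=w^2,\quad J=w^{10},\quad \xi=w^x,\quad V=\xi^{10},\quad \ell=V/w^6,\\
\tau=V\ell/k=w^4\ell^2=w^{20x-8},\qquad t_*=\sqrt k\,\tau .
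\end{gather*}
Note that $\ell\ge kJw\xi$. Below, constants do not depend on $w$.

Define a periodic graph $\Gamma_w\subset\mathbb Z^{10}\times\mathbb Z^2$, made of copies of $\mathbb Z^{10}$ placed at points of $\mathbb Z^2$. The layer at $(0,0)$, the backbone, is left intact. The layers at $(b,b)$, $1\le b\le k$, are cut into cubes of side $w\xi$, the reservoirs. The layer at $(\ell,0)$ is cut into cubes of side $\xi$, the hubs. In each hub choose distinct sites $X_0,\dots,X_k$, and join $X_b$ to the site with the same $\mathbb Z^{10}$ coordinate in the layer $(b,b)$ by a shortest lattice path. These arms are disjoint and have $\ell$ links each. The period of $\Gamma_w$, which we call a unit, contains $J$ hubs of $V$ sites, $k$ reservoirs and one backbone cube of $JV$ sites each, and $J(k+1)$ arms. It has $n_w\asymp kJV$ sites.

Our network contains
\be
\nu_w=c\,\tau^{-\alpha}/J
\ee
units of type $w$ per site. Here $c$ is fixed by $\sum_w\nu_wn_w=1$, and the series converges by Eq.~(\ref{xcond}). To realize these densities, cover a single backbone with cubic patches, each carrying units of one type. In successive shells of rapidly increasing radii, use periodic patterns with larger and larger patches, more and more types, and densities approaching $\nu_w$. The resulting graph is connected, and the walls between patches have zero density in spheres around the origin. By locality, $p$ and $R$ are the averages of their values on the $\Gamma_w$, with weights $\nu_wn_w$.

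We first check the spectral dimension. Label hubs by $h$, reservoirs by $b=1,\dots,k$, and the backbone cube by $b=0$. For a function $u$, let $u_g$ be its mean over the cube $g$, and let $\E_g$ be the energy of the links inside $g$. Let $\hat h$ be the hub together with the interior sites of its arms, and let $\hat b=b$. A cube has a spectral gap at least $c/{\rm side}^2$, and $|u_i-u_g|^2\le C\,{\rm side}\,\E_g(u)$ for $i\in g$. Using the Cauchy--Schwarz inequality along the arms and $\ell\ge Jw\xi$, we get in each unit
\begin{align}
\sum_g\sum_{i\in\hat g}(u_i-u_g)^2&\le C\ell^2\E(u),\label{P1}\\
\sum_{h}\sum_{b=0}^k(u_h-u_b)^2&\le C\ell\,\E(u).\label{P2}
\end{align}
The number $I_w(\lambda)$ of eigenvalues below $\lambda$ per unit of $\Gamma_w$ then satisfies
\be
I_w(\lambda)\le C
\begin{cases}
kJ(V\lambda^5+\ell\sqrt\lambda), & \lambda\ge c/\ell^2,\\
J, & c/\tau\le\lambda<c/\ell^2,\\
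k, & c/(k^2\tau)\le\lambda<c/\tau,\\
(\tau\lambda)^5, & \lambda<c/(k^2\tau).
\end{cases}
\label{count}
\ee
The first line follows by cutting the graph into separate cubes and paths, which only lowers the eigenvalues. The others follow from the min-max principle. If all the $u_g$ vanish, Eq.~(\ref{P1}) gives $\|u\|^2\le C\ell^2\E(u)$. If only the $u_b$ vanish, Eq.~(\ref{P2}) gives $\sum_hu_h^2\le C\ell\E(u)/k$, so that $\|u\|^2\le C\tau\E(u)$.

For the last line, Eqs.~(\ref{P1},\ref{P2}) give $\sum_i(u_i-u_0)^2\le Ck^2\tau\E(u)$ in each unit, with $u_0$ the mean on its backbone cube. Require $u$ to have zero mean on backbone cubes of side $\zeta$, a multiple of $w\xi$. Then $\|u\|^2\le C(k^2\tau+k\zeta^2)\E(u)$. With $\zeta$ a small constant times $(k\lambda)^{-1/2}$, the number of conditions per unit is $(w\xi/\zeta)^{10}\le C(\tau\lambda)^5$.

Multiply Eq.~(\ref{count}) by $\nu_w$ and sum over $w$, for $\lambda\le1$. The term $kJV\lambda^5$ gives $C\lambda^5$. The other terms are bounded by constants times $\ell^{1-2\alpha}\sqrt\lambda$, $\tau^{-\alpha}$, $(k^2\tau)^{-\alpha}$ and $\tau^{-\alpha}(\tau\lambda)^5$, respectively. Each forms a geometric series with sum $O(\lambda^\alpha)$ over its range of $w$.

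For a matching lower bound, call blocks the hubs and the reservoirs. For each block $g$ define $f_g=1$ on $g$, $f_g=\cos(\pi r/2\ell)$ at distance $r$ from $g$ along its arms, and $f_g=0$ elsewhere. The hub functions have disjoint, nonadjacent supports, with $V\le\|f_h\|^2\le2V$ and $\E(f_h)\le Ck/\ell$. Hence $I_w(C/\tau)\ge J$. Altogether $\sum_w\nu_wI_w(\lambda)\asymp\lambda^\alpha$, and $p(t)\asymp t^{-\alpha}$.

We turn to the dynamics in one unit, writing $n=n_w$. Let $\Omega$ consist of its blocks and its hub-reservoir arms, and let $E(t)$ be the sum of $|\s_i-\s_j|^2$ over the links of $\Omega$. Sums over $g$ now run over blocks. On $\Omega$ one has $\sum_gf_g^2=1$, and each arm contributes at most $\pi^2/4\ell$ to $\sum_g\E(f_g)$. Therefore
\be
\sum_gQ(f_g)\le J(k+1)\frac{\pi^2}{4\ell}-E(t).
\label{sumQ}
\ee

The blocks order before they can influence each other. Indeed, integrating Eq.~(\ref{picone}) with $\phi=m$ and using Eq.~(\ref{sumQ}) gives $\int_0^{c\ell}E\,dt\le Cn\ln w$. Thus $E(t_1)\le Cn\ln w/\ell$ at some $t_1\le c\ell$. Let $\s_g$ be the mean spin of block $g$. Keep only the components of $\s_g(t_1)$ labelled by sites at distance less than $\ell/2$ from $g$, and normalize the result to a unit vector $\vec n_g$. The $\vec n_g$ are nonnegative and orthonormal. For small $c$, the light cone bounds the discarded part by $e^{-\ell/4}$, so that $\vec n_g\cdot\s_g\ge|\s_g|^2-e^{-\ell/4}$. The spectral gap of the cubes then gives
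\be
\sum_g\sum_{i\in g}[1-\vec n_g\cdot\s_i(t_1)]\le Cn(w\xi)^2\ln w/\ell .
\label{ordered}
\ee

To follow the later evolution we use a relative entropy, as is customary for replicator equations~\cite{hs}. By Eq.~(\ref{mbound}) there is $\eta\ge w^{-C}$ with $\eta m_i(t)\le1/n$ for $t\le t_*$. The functions $\phi^g=\vec n_g\cdot\s+\eta m$ solve Eq.~(\ref{scalar}) and lie in $[\eta,1+1/n]$. Define
\[
S_g(t)=\sum_if_{g,i}^2\ln\frac{1+1/n}{\phi_i^g(t)}\ge0,\qquad S=\sum_gS_g .
\]
Each logarithm is at most $1/n+C(1-\vec n_g\cdot\s_i)\ln w$. The blocks are controlled by Eq.~(\ref{ordered}), and the arms contain at most $CkJ\ell=CJV/w^4$ sites. Hence $S(t_1)\le JV$ for large $w$. Conversely, $-\ln y\ge1-y$ implies $\sum_{i\in g}(1-\vec n_g\cdot\s_i)\le2S_g$. For a reservoir this gives $|\s_b-\vec n_b|^2\le4S_b/(JV)$, and by orthonormality
\be
\Big|\sum_{b=1}^k\s_b\Big|\le\sqrt k\,\Big[1+2\sqrt{S/(JV)}\Big].
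\label{torque}
\ee

Next we bound the right-hand side of Eq.~(\ref{sumQ}). Let the end spins of the arm $(h,b)$ have overlap $G_{hb}$. The angle between them is $\vartheta\ge\frac\pi2(1-G_{hb})$. All the angles between neighbours are at most $\pi/2$, so by convexity the energy of the arm is at least
\[
2\ell\Big(1-\cos\frac\vartheta\ell\Big)\ge\frac{\pi^2}{4\ell}(1-2G_{hb})-\frac C{\ell^3}.
\]
The terms of order $Jk/\ell$ in Eq.~(\ref{sumQ}) cancel, leaving
\[
\sum_gQ(f_g)\le\frac C\ell\Big[J+\sum_{h,b}G_{hb}\Big]-\sum_g\E_g(\s).
\]
Now $G_{hb}\le\s_h\cdot\s_b+C\sqrt{\xi\E_h}+C\sqrt{w\xi\E_b}$. The square roots are absorbed by the last sum, at a cost $C(Jk^2\xi+kJ^2w\xi)/\ell^2\le CJ/\ell$. Also $\sum_{h,b}\s_h\cdot\s_b\le J|\sum_b\s_b|$. Equations~(\ref{picone},\ref{torque}) and $t_*=V\ell/\sqrt k$ then yield
\[
\frac{dS}{dt}+\sum_gD(f_g,\phi^g)\le\frac{CJV}{t_*}\Big[1+\sqrt{S/(JV)}\Big].
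\]
It follows that both $S$ and the time integral of $\sum_gD$ stay below $CJV$ on $[t_1,t_*]$. Since $Q(f_h)=\dot S_h+D(f_h,\phi^h)$, and all the $S_g$ and $D$ are nonnegative,
\be
\sum_h\int_s^tQ(f_h)\,du\le CJV\qquad(t_1\le s\le t\le t_*).
\label{intQ}
\ee

It remains to convert this into a bound on the response. Apply Eq.~(\ref{picone}) with $f=f_h$ and $\phi=U(\cdot,s)f_h$. Jensen's inequality gives
\[
\langle f_h,U(t,s)f_h\rangle\ge\|f_h\|^2\exp\Big[-\|f_h\|^{-2}\!\int_s^tQ(f_h)\,du\Big].
\]
By Eq.~(\ref{intQ}) and the convexity of the exponential,
\be
\sum_h\langle f_h,U(t,s)f_h\rangle\ge cJV .
\label{memory}
\ee

To pass to diagonal elements we show that
\be
p_\tau(i,j)\ge c\,f_{h,i}f_{h,j}/V .
\label{mix}
\ee
Consider the Laplacian on $\hat h$, with Dirichlet conditions at the far ends of the arms. Its lowest eigenvalue obeys $\lambda_1\le C/\tau$, using $f_h$ as a trial function. The estimate~(\ref{P1}), applied to $\hat h$ alone, gives $\lambda_2\ge c/\ell^2$. It also shows that the normalized positive ground state $\psi$ differs from its hub mean by $O(w^{-2})$ in norm. This mean is therefore at least $c/\sqrt V$. On the hub, $\psi$ varies by at most $C\sqrt{\xi/\tau}\ll1/\sqrt V$. On each arm it is concave and vanishes at the far end. Hence $\psi\ge cf_h/\sqrt V$. Finally,
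\[
p_\tau(i,j)\ge e^{-\lambda_1\tau}\psi_i\psi_j-e^{-\lambda_2\tau},
\]
and the last term is at most $e^{-cw^4}$, which is negligible because $f_h\ge c/\ell$ on $\hat h$. This proves Eq.~(\ref{mix}).

By Eq.~(\ref{order}), $U(t,s)\ge U(t,s+\tau)P_\tau$, and $\tau\ge t_1$. Equations~(\ref{memory},\ref{mix}) thus show that the sum of $U_{ii}(t,s)$ over the unit is at least $cJ$. For the whole network,
\be
R(t,s)\ge c\,\nu_wJ=c\,\tau^{-\alpha}\qquad(s+\tau\le t\le t_*).
\ee
Given a large $t$, choose the smallest $w$ with $t_*\ge t$. Then $\tau\asymp t^{1-\gamma}$, with $\gamma=1/(20x-7)$. For $t/2\le u\le3t/4$ we obtain
\[
R(t,u)-p(t-u)\ge ct^{-(1-\gamma)\alpha}-Ct^{-\alpha}.
\]
For all other $u$ this difference is nonnegative by i). Integrating over $u$ gives Eq.~(\ref{counter}), with $\gamma=1/53$ when $x=3$.

To summarize, with the length constraint imposed on every spin, the spectral dimension fixes the large-$\N$ aging response on all uniform networks, up to constant factors. On general physical graphs it does not: the response can exceed the spectral prediction by a power of time, and it can diverge for $d_s>2$. In particular, the positivity of $a_\chi$ above the lower critical dimension, argued in Ref.~\cite{bccv} for $T>0$ and extended there to $T=0$, does not hold at $T=0$ in full generality. Our results are restricted to $T=0$ and $\N\to\infty$. They do not decide the finite-$\N$ conjecture of Ref.~\cite{bcv} or the case of discrete symmetries, nor do they cover percolation clusters, which are not uniform. They show that a general relation between aging and topology must involve more than the Laplacian spectrum.

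\end{document}
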